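\documentclass[reqno,a4paper]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=3cm,outer=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{convention}[subsection]{Convention}

\newcommand{\cA}{\mathsf{A}}\newcommand{\cB}{\mathsf{B}}\newcommand{\cC}{\mathsf{C}}
\newcommand{\cE}{\mathsf{E}}\newcommand{\cM}{\mathsf{M}}\newcommand{\cN}{\mathsf{N}}
\newcommand{\cP}{\mathsf{P}}\newcommand{\cR}{\mathsf{R}}\newcommand{\cS}{\mathsf{S}}
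\newcommand{\cU}{\mathsf{U}}\newcommand{\cV}{\mathsf{V}}\newcommand{\cW}{\mathsf{W}}
\newcommand{\cX}{\mathsf{X}}\newcommand{\cY}{\mathsf{Y}}\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\AbCat}{\mathcal{A}\mathit{bCat}}
\newcommand{\Sp}{\mathsf{Sp}}\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\core}{core}

\begin{document}

\title{The homology theories of abelian categories}
\author{Claude}
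\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homology theories of abelian categories. The only exactness property asked of such a theory is that it turn a Serre subcategory and its quotient into a long exact sequence. We prove that this axiom alone implies additivity and, for filtrations of bounded length, d\'evissage. D\'evissage is forced by the very configurations that keep the two-categorical Snake Lemma of Caviglia, Mesiti and Van~der Linden from applying to abelian categories. For theories that are connective and continuous on directed unions, we prove a uniqueness theorem of Eilenberg--Steenrod type, with finite fields and maximal orders in the role of the point. Our main results concern theories with values in spectra. Quillen's \(K\)-theory is the universal one: the natural transformations from \(K\) to a continuous theory \(E\) form the spectrum \(E(\md\ZZ)\). The connective continuous theories are exactly \(K\)-theory with coefficients in a module over an explicit spectral category. Over an algebraically closed field \(k\), each of them is \(K(-)\otimes_{K(k)}M\) for a unique connective \(K(k)\)-module~\(M\).
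\end{abstract}

\maketitle

\section{Introduction}

Quillen's localisation theorem \cite{Quillen} attaches to a Serre subcategory \(\cS\) of an abelian category \(\cB\) a long exact sequence
\[
\cdots\to K_n(\cS)\to K_n(\cB)\to K_n(\cB/\cS)\to K_{n-1}(\cS)\to\cdots.
\]
It is usually applied together with three other theorems of the same paper: additivity, d\'evissage and resolution. Localisation has a special status among the four. The sequences \(\cS\to\cB\to\cB/\cS\) are the short exact sequences of the 2-category \(\AbCat\) of abelian categories and exact functors, so the theorem says that \(K\)-theory is a homology theory on \(\AbCat\).

This paper asks what other homology theories there are. The question belongs to the homological algebra whose objects are themselves abelian categories. That subject goes back to Grandis \cite{Grandis} and was given a two-dimensional form by Caviglia, Janelidze, Mesiti and Reimaa \cite{CJMR}. Caviglia, Mesiti and Van~der Linden \cite{CMV} then proved a two-categorical Snake Lemma, once under the hypothesis of 2-di-exactness, and once under hypotheses that include the condition \textup{(DPN)} that dinversion preserve normality. They showed that \(\AbCat\) is not 2-di-exact and fails \textup{(DPN)}, and they passed to a smaller 2-category of abelian categories. The main purpose of a Snake Lemma is to produce long exact sequences. Their counterexamples thus leave open which long exact sequences the whole of \(\AbCat\) can carry.

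Our starting point is the counterexample to \textup{(DPN)}. Two Serre subcategories \(\cU\) and \(\cV\) of an abelian category \(\cC\) determine two functors
\[
\cU/(\cU\cap\cV)\to\cC/\cV\qquad\text{and}\qquad\cV/(\cU\cap\cV)\to\cC/\cU.
\]
In the example of \cite[Section~9]{CMV} the second is an equivalence, while the first is the inclusion of the vector spaces among the modules over the dual numbers. A homology theory that inverts one of the two functors must invert the other. So every homology theory inverts that inclusion. We show that each two-step d\'evissage arises in this way. The feature of \(\AbCat\) that obstructs diagram lemmas therefore makes its homology theories very rigid.

Universal properties of \(K\)-theory are known in other settings. They are due to Tabuada \cite{Tabuada} for dg categories, to Blumberg, Gepner and Tabuada \cite{BGT} for stable \(\infty\)-categories, and to Barwick \cite{Barwick} for Waldhausen \(\infty\)-categories. Section~\ref{S:Universal} adapts their use of Waldhausen's \(S_\bullet\)-construction, together with the idea, used for dg categories in \cite{DK}, that this construction is corepresented by quivers of type~\(A\). Those theorems do not apply to a functor that is defined on abelian categories only: the \(S_\bullet\)-construction leaves \(\AbCat\), and the derived category does not take every Serre quotient sequence to a Verdier sequence. Nor is d\'evissage automatic in the stable setting, where it fails for cyclic homology \cite{Keller}.

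Efimov \cite{Efimov} has deduced Quillen's d\'evissage theorem from Barwick's theorem of the heart, using an Auslander-type construction related to that of Kuznetsov and Lunts \cite{KL}. The category of two-step filtrations in Section~\ref{S:Devissage} is a construction of the same kind. What is new in our argument is that it uses localisation and nothing else, so that it applies to every homology theory. Connected sequences of functors relative to Serre quotients were considered by Rosenberg \cite{Rosenberg}. The model for our uniqueness theorem is that of Eilenberg and Steenrod \cite{ES}.

\subsection{Main results}

A \emph{homology theory} is a sequence of functors from \(\AbCat\) to abelian groups with natural long exact sequences for Serre quotients. A \emph{localising invariant} is the same thing with values in spectra. A theory is \emph{connective} when it vanishes in negative degrees, and \emph{continuous} when it commutes with directed unions. We also consider the 2-category \(\AbCat_k\) of abelian categories linear over a commutative ring~\(k\).

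The results come in three groups. The first, in Sections~\ref{S:Additivity} and~\ref{S:Devissage}, holds over any \(k\). Every homology theory satisfies additivity (Theorem~\ref{T:Additivity}) and d\'evissage (Theorem~\ref{T:Devissage}); continuity is needed only for filtrations of unbounded length. As a consequence, a continuous theory does not see the failure of 2-di-exactness, and in its eyes the Snake Lemma holds for all abelian categories (Corollaries~\ref{C:Noether} and~\ref{C:Snake}).

For the other two groups, \(k\) is \(\ZZ\) or a field. Call \emph{test algebras} the finite fields and the maximal orders in finite-dimensional rational division algebras if \(k=\ZZ\), and the finite-dimensional division algebras if \(k\) is a field. The second group, in Section~\ref{S:Uniqueness}, leads to the Uniqueness Theorem~\ref{T:Uniqueness}: a morphism of connective continuous homology theories is invertible as soon as it is invertible on \(\md\Gamma\) for every test algebra \(\Gamma\).

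The third group contains the main theorems. Write \(K^\Gamma(\cA)\) for the \(K\)-theory of the category of objects of \(\cA\) with an action of \(\Gamma\). Theorem~\ref{T:Universal} computes the spectrum of natural transformations into any continuous localising invariant \(E\):
\[
\nat(K^\Gamma,E)\simeq E(\md\Gamma),\qquad\text{and in particular}\qquad\nat(K,E)\simeq E(\md k).
\]
The Classification Theorem~\ref{T:Classification} identifies the connective continuous localising invariants with the connective modules over a spectral category whose objects are the test algebras and whose mapping spectra are \(K\)-theories of bimodules. For an algebraically closed field \(k\) it reads
\[
E(\cA)\simeq K(\cA)\otimes_{K(k)}E(\md k).
\]
Remark~\ref{R:Limits} records what the classification leaves out.

\section{Preliminaries}

\begin{convention}
Abelian categories are small with respect to a fixed universe, except where they serve only as the target of a functor; an essentially small category is replaced by a small equivalent one. The letter \(k\) denotes a commutative ring, and functors between \(k\)-linear categories are \(k\)-linear. Thus \(\AbCat=\AbCat_\ZZ\). For a Noetherian ring \(\Gamma\) we write \(\md\Gamma\) for the category of finitely generated right modules. A \emph{topologising} subcategory of an abelian category is a full subcategory closed under finite direct sums, subobjects and quotients.
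\end{convention}

\subsection{Quotient functors}

An exact functor \(q\colon\cB\to\cA\) annihilates a Serre subcategory \(\Ker q\) and induces \(\bar q\colon\cB/\Ker q\to\cA\). We call \(q\) a \emph{quotient functor} when \(\bar q\) is an equivalence. A \emph{short 2-exact sequence} \(\cS\to\cB\to\cA\) is a quotient functor preceded by an equivalence onto its kernel. This agrees with the notion of \cite{CMV}, by the description of 2-kernels and 2-cokernels in \cite{CJMR}. For the following facts see \cite[Chapter~III]{Gabriel} and \cite[Section~8]{CMV}.

\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q1} The functor \(\bar q\) is exact and faithful, so it reflects isomorphisms. The functor \(q\) is a quotient functor if and only if it is essentially surjective and each morphism \(qX\to qY\) is a \emph{fraction} \(q(f)q(s)^{-1}\), for some \(s\colon Z\to X\) and \(f\colon Z\to Y\) with \(q(s)\) invertible. This holds whenever \(q\) has a fully faithful left adjoint.
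\item\label{Q2} For Serre subcategories \(\cS\subseteq\cU\) of \(\cB\), the sequence \(\cU/\cS\to\cB/\cS\to\cB/\cU\) is short 2-exact. Every subobject in \(\cB/\cS\) of an object of \(\cB\) comes from a subobject in \(\cB\).
\item\label{Q3} For Serre subcategories \(\cU\), \(\cV\) of \(\cC\), the functor \(\cU/(\cU\cap\cV)\to\cC/\cV\) is fully faithful, and its essential image is topologising.
\end{enumerate}

\begin{lemma}\label{L:Criterion}
Let \(q\colon\cC\to\cA\) be exact, and let \(\mathcal G\) be a class of objects which generates \(\cC\) under finite direct sums, kernels and cokernels. Suppose that every object of \(\cA\) is isomorphic to \(qG\) for some \(G\in\mathcal G\), and that \(\bar q\) is full on the objects of \(\mathcal G\). Then \(q\) is a quotient functor.
\end{lemma}
\begin{proof}
Let \(\cC_0\) be the full subcategory of \(\cC/\Ker q\) on the objects isomorphic to a member of \(\mathcal G\). By hypothesis \(\bar q\) restricts to an equivalence \(\cC_0\to\cA\). Given \(u\) in \(\cC_0\), choose \(v\) in \(\cC_0\) such that \(\bar qv\) is a cokernel of \(\bar qu\). Since \(\bar q\) is exact and faithful, \(v\) is a cokernel of \(u\) in \(\cC/\Ker q\). So \(\cC_0\) is closed under cokernels, and likewise under kernels and finite direct sums. Its preimage in \(\cC\) has the same closure properties and contains \(\mathcal G\), so it is all of \(\cC\).
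\end{proof}

Let \(\Gamma\) be a \(k\)-algebra that is finitely presented as a \(k\)-module. We write \({}_\Gamma\cA\) for the abelian category of objects \(X\) of \(\cA\) equipped with a \(k\)-algebra homomorphism \(\Gamma\to\End(X)\). The forgetful functor to \(\cA\) has a left adjoint \(X\mapsto\Gamma\otimes_kX\), computed from a finite presentation of \(\Gamma\), and this adjoint commutes with exact functors.

\begin{lemma}\label{L:Actions}
If \(\cS\to\cB\xrightarrow{q}\cA\) is short 2-exact, then so is \({}_\Gamma\cS\to{}_\Gamma\cB\to{}_\Gamma\cA\).
\end{lemma}
\begin{proof}
The kernel is clearly \({}_\Gamma\cS\), so we check \ref{Q1}. An object \(Z\) of \({}_\Gamma\cA\) is the cokernel of a morphism \(\Gamma\otimes Z_1\to\Gamma\otimes Z_0\), which is adjoint to a morphism \(Z_1\to\Gamma\otimes Z_0\) of \(\cA\). By \ref{Q1}, the latter is isomorphic to the image under \(q\) of some \(Y_1\to\Gamma\otimes Y_0\) with \(qY_0\iso Z_0\). The cokernel of the adjoint \(\Gamma\otimes Y_1\to\Gamma\otimes Y_0\) lifts \(Z\).

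Next let \(X\), \(Y\) be objects of \({}_\Gamma\cB\) and let \(\phi\colon qX\to qY\) be \(\Gamma\)-linear. Writing \(\phi\) as a fraction gives \(Z\to X\oplus Y\) in \(\cB\), which \(q\) maps isomorphically onto the graph of \(\phi\). Let \(Z'\) be the image of \(\Gamma\otimes Z\to X\oplus Y\). The graph is stable under \(\Gamma\), so \(qZ'\) is again the graph. Hence \(X\leftarrow Z'\to Y\) presents \(\phi\) as a fraction in \({}_\Gamma\cB\).
\end{proof}

\subsection{Free abelian categories}

Let \(\cE\) be a small \(k\)-linear category, let \(\cE\text{-mod}\) be the category of its finitely presented left modules, and let \(\Fr(\cE)\) be the category of finitely presented functors from \(\cE\text{-mod}\) to \(k\)-modules. Evaluation at the objects of \(\cE\) embeds \(\cE\) fully in \(\Fr(\cE)\); we call these objects the \emph{generators}. By a theorem of Freyd \cite{Freyd} and Adelman \cite{Adelman}, see also \cite[Section~2]{Prest}, the category \(\Fr(\cE)\) is abelian, and every functor from \(\cE\) to an abelian category extends to an exact functor on \(\Fr(\cE)\), uniquely up to a unique isomorphism. Two properties can be read off from the construction.

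\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The projective objects are the functors \(\Hom(M,-)\). Every object has a projective resolution of length at most two, because \(\cE\text{-mod}\) has cokernels.
\item\label{F2} A presentation of \(M\) by free modules exhibits \(\Hom(M,-)\) as the kernel of a morphism \(G\to G'\) between finite direct sums of generators. Every morphism from \(\Hom(M,-)\) to a generator extends to \(G\).
\end{enumerate}

\subsection{Homology theories}

\begin{definition}\label{D:Theory}
A \emph{homology theory} \(T\) on \(\AbCat_k\) consists of functors \(T_n\colon\AbCat_k\to\Ab\) for \(n\in\ZZ\), which take equal values on isomorphic exact functors, and of long exact sequences
\[
\cdots\to T_n(\cS)\to T_n(\cB)\to T_n(\cA)\xrightarrow{\partial}T_{n-1}(\cS)\to\cdots,
\]
natural in the short 2-exact sequence \(\cS\to\cB\to\cA\). A \emph{morphism} of homology theories is a family of natural transformations commuting with \(\partial\).

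The theory is \emph{connective} if \(T_n=0\) for \(n<0\). It is \emph{continuous} if \(\varinjlim T_n(\cA_i)\to T_n(\cA)\) is bijective whenever \(\cA\) is a directed union of topologising subcategories \(\cA_i\).
\end{definition}

We write \(T(\cA)\) for the graded group of all the \(T_n(\cA)\). The sequence \(0\to0\to0\) shows that \(T(0)=0\). If the first functor of a short 2-exact sequence has an exact retraction, then \(\partial=0\), and the retraction and the quotient functor induce an isomorphism
\begin{equation}\label{E:Split}
T(\cB)\iso T(\cS)\oplus T(\cA).
\end{equation}
In particular \(T\) preserves finite products.

\begin{definition}
Regard \(\AbCat_k\) as an \(\infty\)-category by keeping only its invertible 2-cells. A \emph{localising invariant} is a functor \(E\) from \(\AbCat_k\) to the \(\infty\)-category \(\Sp\) of spectra which sends \(0\) to \(0\) and short 2-exact sequences to cofibre sequences. We call it \emph{connective} or \emph{continuous} when the homology theory \(\pi_*E\) is so. We write \(\nat(F,E)\) for the spectrum of natural transformations between two functors to \(\Sp\), formed in a larger universe.
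\end{definition}

There is no choice of null-homotopy to be made here, since a zero functor has no non-trivial automorphisms.

\begin{example}\label{Ex:K}
Let \(K\) denote the connective \(K\)-theory spectrum. It is a localising invariant by \cite[\S5, Theorem~5]{Quillen}, and it is continuous because it commutes with filtered colimits \cite[\S2]{Quillen}. By Lemma~\ref{L:Actions}, each functor
\[
K^\Gamma\colon\cA\mapsto K({}_\Gamma\cA)
\]
is also a connective continuous localising invariant.
\end{example}

\section{Additivity}\label{S:Additivity}

For an abelian category \(\cB\), let \(\cB^{(n)}\) be the abelian category of chains \(b_1\to\dots\to b_n\) in \(\cB\), with \(\cB^{(0)}=0\). Let \(\ev_j\colon\cB^{(n)}\to\cB\) be evaluation at \(j\). Let \(\iota_i\colon\cB\to\cB^{(n)}\) send \(b\) to the chain which is zero before position \(i\) and constant with value \(b\) from there on. These functors are exact, and \(\iota_n\subseteq\dots\subseteq\iota_1\).

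\begin{lemma}\label{L:Chains}
For every homology theory \(T\), the evaluations induce an isomorphism \(T(\cB^{(n)})\to T(\cB)^n\).
\end{lemma}
\begin{proof}
The functor \(\cB^{(n)}\to\cB^{(n-1)}\) that forgets the last term has a fully faithful left adjoint, so it is a quotient functor. Its kernel is \(\iota_n\), which has the retraction \(\ev_n\). Apply \eqref{E:Split} and induction.
\end{proof}

Let \(\Ex(\cB,\cA)\) be the category of exact functors. It is closed under extensions among all \(k\)-linear functors, so it is an exact category for the objectwise exact sequences. The cokernel of an objectwise monomorphism between exact functors is exact. Hence Waldhausen's category \(S_n\Ex(\cB,\cA)\) \cite[1.3]{Waldhausen} is equivalent to the category of chains \(F_n\subseteq\dots\subseteq F_1\) of exact functors.

\begin{lemma}\label{L:Corep}
The assignment \(\Phi\mapsto(\Phi\iota_n\subseteq\dots\subseteq\Phi\iota_1)\) is an equivalence of exact categories
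\[
\Ex(\cB^{(n)},\cA)\simeq S_n\Ex(\cB,\cA),
\]
natural in \(\cA\).
\end{lemma}
\begin{proof}
Given \(F_n\subseteq\dots\subseteq F_1\) and a chain \(b_\bullet\) with arrows \(f_i\colon b_i\to b_{i+1}\), let \(\Psi(b_\bullet)\) be the cokernel of
\[
d\colon\bigoplus_{i=1}^{n-1}F_{i+1}(b_i)\longrightarrow\bigoplus_{i=1}^{n}F_i(b_i).
\]
On the \(i\)-th summand, \(d\) has two components: the inclusion into \(F_i(b_i)\), and \(-F_{i+1}(f_i)\). So \(d\) is triangular with monomorphisms on the diagonal. It is therefore a monomorphism, and \(\Psi\) is exact.

For the chain \(\iota_n\subseteq\dots\subseteq\iota_1\) itself, the cokernel of \(d\) is \(b_\bullet\). Applying an exact functor \(\Phi\) shows that the chain \((\Phi\iota_i)\) gives back \(\Phi\). In the other direction, for \(b_\bullet=\iota_jb\) the inclusions \(F_i(b)\to F_j(b)\) with \(i\geq j\) identify the cokernel of \(d\) with \(F_j(b)\), compatibly as \(j\) varies. So the two constructions are mutually inverse. The first clearly preserves exact sequences, and so does the second, because \(d\) is a monomorphism.
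\end{proof}

\begin{theorem}[Additivity]\label{T:Additivity}
Let \(T\) be a homology theory and let \(0\to F\to G\to H\to0\) be an exact sequence in \(\Ex(\cB,\cA)\). Then \(T(G)=T(F)+T(H)\).
\end{theorem}
\begin{proof}
By Lemma~\ref{L:Corep}, the sequence is the image of \(0\to\iota_2\to\iota_1\to\iota_1/\iota_2\to0\) under an exact functor \(\cB^{(2)}\to\cA\). So it suffices to treat this one sequence. After \(\ev_1\) its terms become \(0\), \(1_\cB\), \(1_\cB\), and after \(\ev_2\) they become \(1_\cB\), \(1_\cB\), \(0\). In both cases the formula holds, and Lemma~\ref{L:Chains} concludes.
\end{proof}

\section{Dinversion and d\'evissage}\label{S:Devissage}

In the terminology of \cite{CMV}, the composite \(\cU\to\cC\to\cC/\cV\) is \emph{antinormal}, and \(\cV\to\cC\to\cC/\cU\) is its \emph{dinversion}. Although \(\AbCat\) distinguishes between the two, a homology theory does not.

\begin{lemma}\label{L:Dinversion}
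Let \(\cU\) and \(\cV\) be Serre subcategories of \(\cC\), and let \(T\) be a homology theory. If \(T\) inverts \(\cV/(\cU\cap\cV)\to\cC/\cU\), then it inverts \(\cU/(\cU\cap\cV)\to\cC/\cV\).
\end{lemma}
\begin{proof}
By \ref{Q2} we may divide by \(\cU\cap\cV\) and so assume it to be zero. The composite \(T(\cV)\to T(\cC)\to T(\cC/\cU)\) is bijective in every degree. The long exact sequence of \(\cU\) therefore splits, and the two inclusions give \(T(\cC)\iso T(\cU)\oplus T(\cV)\). In particular \(T(\cV)\to T(\cC)\) is injective in every degree. The long exact sequence of \(\cV\) now identifies \(T(\cC/\cV)\) with the cokernel of this map, which is \(T(\cU)\).
\end{proof}

\subsection{Two-step filtrations}

We shall use the following standard fact \cite{Freyd}, \cite[Section~2.1]{Krause}. If a small additive category \(\cE\) has kernels, then the finitely presented contravariant functors on \(\cE\) form an abelian category. Every additive functor from \(\cE\) to an abelian category that preserves kernels extends to an exact functor on it.

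\begin{proposition}\label{P:TwoStep}
Let \(\cA'\) be a topologising subcategory of \(\cA\) such that every object of \(\cA\) is an extension of two objects of \(\cA'\). Then there is an abelian category \(\cC\) with Serre subcategories \(\cU\) and \(\cV\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the functor \(\cV/(\cU\cap\cV)\to\cC/\cU\) is an equivalence;
\item the functor \(\cU/(\cU\cap\cV)\to\cC/\cV\) is, up to equivalences, the inclusion \(\cA'\to\cA\).
\end{enumerate}
\end{proposition}
\begin{proof}
Let \(\cE\) be the category of pairs \((X'\subseteq X)\) in \(\cA\) with \(X'\) and \(X/X'\) in \(\cA'\). A morphism is a morphism of the larger objects that respects the subobjects. This category is additive, and the kernel of a morphism \(u\) out of \((X'\subseteq X)\) is \((X'\cap\Ker u\subseteq\Ker u)\). Let \(\cC\) be the category of finitely presented contravariant functors on \(\cE\). The assignments \(x(X'\subseteq X)=X\) and \(y(X'\subseteq X)=X'\) preserve kernels, so they extend to exact functors
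\[
x\colon\cC\to\cA\qquad\text{and}\qquad y\colon\cC\to\cA'.
\]
We show that both are quotient functors, by Lemma~\ref{L:Criterion} applied to the objects of \(\cE\).

Every object of \(\cA\) is a value of \(x\) on \(\cE\), by hypothesis. Given objects \((X'\subseteq X)\) and \((Y'\subseteq Y)\) and any \(\phi\colon X\to Y\), put \(X''=X'\cap\phi^{-1}(Y')\). Then \(X/X''\) embeds in \(X/X'\oplus Y/Y'\), so \((X''\subseteq X)\) lies in \(\cE\). The span
\[
(X'\subseteq X)\longleftarrow(X''\subseteq X)\longrightarrow(Y'\subseteq Y)
\]
presents \(\phi\) as a fraction. Similarly, every object \(Y\) of \(\cA'\) equals \(y(Y\subseteq Y)\), and a morphism \(X'\to Y'\) is presented by the span with vertex \((X'\subseteq X')\).

Put \(\cU=\Ker y\) and \(\cV=\Ker x\), so that \(\cC/\cU\simeq\cA'\) and \(\cC/\cV\simeq\cA\). The functors in (i) and (ii) are fully faithful by \ref{Q3}. It remains to find their essential images.

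For \(Y\) in \(\cA'\), the cokernel in \(\cC\) of \((0\subseteq Y)\to(Y\subseteq Y)\) is sent to \(0\) by \(x\) and to \(Y\) by \(y\). This proves (i).

The object \((0\subseteq Y)\) lies in \(\cU\) and is sent to \(Y\) by \(x\). Conversely, write an object \(M\) of \(\cU\) as the cokernel of a morphism \((X_1'\subseteq X_1)\to(X_0'\subseteq X_0)\). Since \(yM=0\), the morphism \(X_1'\to X_0'\) is an epimorphism. So \(xM\) is a quotient of \(X_0/X_0'\) and lies in \(\cA'\). This proves (ii).
\end{proof}

\begin{theorem}[D\'evissage]\label{T:Devissage}
Let \(\cA'\) be a topologising subcategory of \(\cA\) such that every object of \(\cA\) has a finite filtration with successive quotients in \(\cA'\). Let \(T\) be a homology theory. If the lengths of the filtrations can be bounded, or if \(T\) is continuous, then \(T(\cA')\to T(\cA)\) is an isomorphism.
\end{theorem}
\begin{proof}
Let \(\cA_n\) consist of the objects with such a filtration of length at most \(2^n\). It is topologising, and every object of \(\cA_{n+1}\) is an extension of two objects of \(\cA_n\). By Proposition~\ref{P:TwoStep} and Lemma~\ref{L:Dinversion}, the map \(T(\cA_n)\to T(\cA_{n+1})\) is bijective. Finally \(\cA_0=\cA'\), and \(\cA\) is the union of the \(\cA_n\).
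\end{proof}

\subsection{The Snake Lemma in homology}

For an exact functor \(f\colon\cA\to\cB\), let \(\Img f\) be the Serre subcategory generated by its values, and put \(\Cok f=\cB/\Img f\). The functor \(f\) is \emph{normal} when the comparison \(\cA/\Ker f\to\Img f\) is an equivalence. Say that it is \emph{\(T\)-normal} when \(T\) inverts this comparison. The 2-di-exactness of \cite{CMV} asks that every antinormal functor be normal.

\begin{corollary}\label{C:Noether}
For a continuous homology theory \(T\), every antinormal functor is \(T\)-normal. That is, \(T\) inverts \(\cU/(\cU\cap\cV)\to(\cU\vee\cV)/\cV\) for all Serre subcategories \(\cU\) and \(\cV\) of an abelian category.
\end{corollary}
\begin{proof}
By \ref{Q3} this functor is the inclusion of a topologising subcategory. Every object of \(\cU\vee\cV\) has a finite filtration with quotients in \(\cU\) or in \(\cV\), so Theorem~\ref{T:Devissage} applies.
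\end{proof}

\begin{corollary}\label{C:Snake}
Consider a diagram of abelian categories
\[
\xymatrix@R=4ex{\cA\ar[r]\ar[d]_f&\cB\ar[r]\ar[d]_g&\cC\ar[d]^h\\\cX\ar[r]&\cY\ar[r]&\cZ}
\]
which commutes up to isomorphism, has short 2-exact rows, and in which \(g\) is normal. There is an exact functor \(\partial\) such that in the sequence
\[
\Ker f\to\Ker g\to\Ker h\xrightarrow{\partial}\Cok f\to\Cok g\to\Cok h
\]
the image of each functor is the kernel of the next, and all five functors are \(T\)-normal for every continuous homology theory \(T\).
\end{corollary}
\begin{proof}
Put \(\cN=\Ker g\), \(\cM=\Img g\), \(\cW=g^{-1}(\cX)\) and \(\cV=\Img f\). The sequence is
\[
\cA\cap\cN\to\cN\to\cW/\cA\xrightarrow{\partial}\cX/\cV\to\cY/\cM\to\cY/(\cX\vee\cM).
\]
The equivalence \(\cB/\cN\simeq\cM\) identifies \(\cW/(\cA\vee\cN)\) with \((\cM\cap\cX)/\cV\). We let \(\partial\) be the quotient functor onto the former followed by the inclusion of the latter. Images and kernels then match by inspection. The first, third and fifth functors are normal. The comparisons of the other two are
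\[
\cN/(\cA\cap\cN)\to(\cA\vee\cN)/\cA\qquad\text{and}\qquad\cX/(\cX\cap\cM)\to(\cX\vee\cM)/\cM,
\]
and Corollary~\ref{C:Noether} applies to both.
\end{proof}

\begin{remark}
That images match kernels is an instance of a result of Grandis \cite[Proposition~3.3.4]{Grandis}. What Corollary~\ref{C:Snake} adds is \(T\)-normality, which provides a long exact sequence at each of the four inner positions.
\end{remark}

\section{The Uniqueness Theorem}\label{S:Uniqueness}

D\'evissage determines a homology theory on categories of finite length. To reach all abelian categories we need two more tools. One is a substitute for the resolution theorem, whose statement involves exact subcategories that are not abelian. The other presents every abelian category as a quotient of one to which the substitute applies.

\subsection{Complexes that are eventually acyclic}

\begin{lemma}\label{L:Eventually}
Let \(T\) be a continuous homology theory and \(I\) a directed preordered set. For each \(i\in I\), let \(D_i\) be a bounded complex of exact functors \(D_i^j\colon\cA\to\cB\). Suppose that for each object \(X\) the complex \(D_i(X)\) is acyclic for all sufficiently large \(i\). Then for each \(\xi\in T_n(\cA)\),
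\[
\sum_j(-1)^jT_n(D_i^j)(\xi)=0\qquad\text{for all sufficiently large \(i\).}
\]
\end{lemma}
\begin{proof}
In the product \(\cB^I\), let \(\cN_i\) be the Serre subcategory of the families that vanish at all indices \(i'\geq i\), and let \(\cN\) be the directed union of the \(\cN_i\). A sequence in \(\cB^I\) becomes exact in \(\cB^I/\cN\) as soon as it is exact at all large indices.

Define exact functors \(D^{+},D^{-}\colon\cA\to\cB^I\) by letting their \(i\)-th components be the direct sums of the \(D_i^j\) with \(j\) even and with \(j\) odd, respectively. Define \(Z^{+}\) and \(Z^{-}\) in the same way from the cycles of the complexes. A short exact sequence of acyclic complexes induces short exact sequences of cycles. Hence \(Z^{+}\) and \(Z^{-}\) are exact when regarded as functors to \(\cB^I/\cN\). In \(\Ex(\cA,\cB^I/\cN)\) we have exact sequences
\[
0\to Z^{+}\to D^{+}\to Z^{-}\to0\qquad\text{and}\qquad0\to Z^{-}\to D^{-}\to Z^{+}\to0.
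\]
By Theorem~\ref{T:Additivity}, the element \(\eta=T_n(D^{+})\xi-T_n(D^{-})\xi\) of \(T_n(\cB^I)\) vanishes in \(T_n(\cB^I/\cN)\). It therefore comes from \(T_n(\cN)\), and by continuity from some \(T_n(\cN_i)\). So the projection onto any factor \(i'\geq i\) annihilates \(\eta\). By additivity again, the image of \(\eta\) under that projection is the alternating sum in the statement.
\end{proof}

\begin{definition}
An abelian category \(\cP\) linear over a field satisfies condition \textup{(FR)} when its hom-spaces are finite-dimensional, every object has a finite projective resolution, and every projective object is a direct summand of a projective object whose endomorphism algebra has finite global dimension.
\end{definition}

\begin{proposition}\label{P:Factor}
Let \(k\) be a field, let \(\cP\) satisfy \textup{(FR)}, and let \(T\) be a continuous homology theory on \(\AbCat_k\). For each \(\xi\in T_n(\cP)\) there are a finite-dimensional algebra \(\Lambda\) and exact functors \(h\colon\cP\to\md\Lambda\) and \(G_0,\dots,G_d\colon\md\Lambda\to\cP\) such that
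\[
\xi=\sum_{j=0}^d(-1)^jT_n(G_j)T_n(h)(\xi).
\]
\end{proposition}
\begin{proof}
Let \(I\) be the set of projective objects \(Y\) such that \(\End(Y)\) has finite global dimension. Preorder it by inclusion of the subcategories \(\add Y\) of direct summands of finite powers of \(Y\). It is directed by \textup{(FR)}.

Fix \(Y\in I\), put \(\Lambda=\End(Y)\), and let \(d\) be its global dimension. The functor \(h=\Hom(Y,-)\colon\cP\to\md\Lambda\) is exact and has the left adjoint \(-\otimes_\Lambda Y\). For a module \(V\), let \(\Omega V\) be the kernel of \(V\otimes_k\Lambda\to V\). Put \(R_jV=\Omega^jV\otimes_k\Lambda\) for \(j<d\), and \(R_dV=\Omega^dV\). The \(R_j\) are exact functors, and they form a projective resolution \(R_\bullet V\to V\) that is natural in \(V\). Since their values are projective, they take short exact sequences to split ones. So the functors \(G_j=R_j(-)\otimes_\Lambda Y\) are exact. The counit completes them to a complex of exact functors
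\[
D_Y=(G_dh\to\dots\to G_0h\to1_\cP).
\]

Let \(X\) be an object of \(\cP\). For all large \(Y\), it has a finite resolution \(Y_\bullet\to X\) with terms in \(\add Y\). Then \(hY_\bullet\) and \(R_\bullet hX\) are two projective resolutions of \(hX\), so they are homotopy equivalent over \(hX\). Applying \(-\otimes_\Lambda Y\), we find that \(G_\bullet hX\) is homotopy equivalent to \(Y_\bullet\) over \(X\). Thus \(D_Y(X)\) is acyclic for all large \(Y\), and Lemma~\ref{L:Eventually} gives the formula.
\end{proof}

\subsection{Covers}

It is well known that every abelian category is a Serre quotient of a free one. We need a free one with finite-dimensional hom-spaces. We also use a theorem of Iyama \cite{Iyama}: over a finite-dimensional algebra, every finitely generated module is a direct summand of one whose endomorphism algebra is quasi-hereditary, and hence of finite global dimension.

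\begin{proposition}\label{P:Cover}
Over a field \(k\), every abelian category \(\cA\) is the target of a quotient functor \(\cP\to\cA\) such that \(\cP\) satisfies \textup{(FR)}.
\end{proposition}
\begin{proof}
Consider the quiver with a vertex \([X]\) for each object of \(\cA\), a vertex \([f]\) for each morphism \(f\colon X\to Y\), and two arrows \(s_f\colon[f]\to[X]\) and \(t_f\colon[f]\to[Y]\) for each such \(f\). Let \(\cE\) be its \(k\)-linear path category and put \(\cP=\Fr(\cE)\). The assignment
\[
[X]\mapsto X,\qquad[f]\mapsto X,\qquad s_f\mapsto1_X,\qquad t_f\mapsto f
\]
extends to an exact functor \(q\colon\cP\to\cA\). The \(s_f\) are invertible in \(\cP/\Ker q\), so there every generator is isomorphic to some \([X]\). Moreover \(f=\bar q(t_fs_f^{-1})\). By \ref{F1}, \ref{F2} and Lemma~\ref{L:Criterion}, \(q\) is a quotient functor.

The quiver has no paths of length two, and at most two arrows between any two vertices. So \(\cE\) has finite-dimensional hom-spaces, and hence so do \(\cE\text{-mod}\) and \(\cP\). A finitely presented \(\cE\)-module \(M\) is induced from a full subcategory \(\cE'\) with finitely many objects. Induction from \(\cE'\) is fully faithful, and \(\cE'\text{-mod}\) is the module category of a finite-dimensional algebra. By Iyama's theorem, \(M\) is therefore a summand of a module whose endomorphism algebra has finite global dimension. In view of \ref{F1}, this proves \textup{(FR)}.
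\end{proof}

\subsection{The theorem}

\begin{definition}
If \(k\) is a field, a \emph{test algebra} is a finite-dimensional division algebra over \(k\). If \(k=\ZZ\), a \emph{test algebra} is either a finite field or a maximal \(\ZZ\)-order in a finite-dimensional division algebra over \(\QQ\).
\end{definition}

Note that \(k\) itself is a test algebra. Every finite-dimensional division algebra over \(\QQ\) contains a maximal order, and maximal orders are hereditary \cite[\S10, \S21]{Reiner}.

\begin{theorem}[The Uniqueness Theorem]\label{T:Uniqueness}
Let \(k\) be \(\ZZ\) or a field, and let \(\phi\colon T\to T'\) be a morphism of connective continuous homology theories on \(\AbCat_k\). If \(\phi\) is invertible on \(\md\Gamma\) for every test algebra \(\Gamma\), then it is invertible on every abelian category.
\end{theorem}
\begin{proof}
First let \(k\) be a field. For a finite-dimensional algebra \(\Lambda\), Theorem~\ref{T:Devissage} reduces \(\md\Lambda\) to its subcategory of semisimple modules, which is a finite product of categories \(\md\Gamma\). So \(\phi\) is invertible on \(\md\Lambda\).

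Let \(\cP\) satisfy \textup{(FR)}. If \(\xi\in T_n(\cP)\) and \(\phi(\xi)=0\), then \(T_n(h)\xi=0\) for every exact \(h\colon\cP\to\md\Lambda\). So \(\xi=0\) by Proposition~\ref{P:Factor}. If \(\xi'\in T'_n(\cP)\), the same proposition writes \(\xi'\) as a sum of images of classes in some \(T'_n(\md\Lambda)\). These classes lie in the image of \(\phi\), hence so does \(\xi'\). Thus \(\phi\) is invertible on \(\cP\).

We now prove by induction on \(n\) that \(\phi_n\) is invertible on all abelian categories. For \(n<0\) both sides vanish. Given \(\cA\), choose a short 2-exact sequence \(\cR\to\cP\to\cA\) by Proposition~\ref{P:Cover}, and compare
\[
T_n(\cR)\to T_n(\cP)\to T_n(\cA)\to T_{n-1}(\cR)\to T_{n-1}(\cP)
\]
with the same sequence for \(T'\). The map \(\phi\) is bijective on the second, fourth and fifth terms, so it is surjective on \(T_n(\cA)\). As \(\cA\) was arbitrary, it is also surjective on \(T_n(\cR)\). The Five Lemma then makes it bijective on \(T_n(\cA)\).

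Now let \(k=\ZZ\). The test algebras over \(\FF_p\) are the finite fields of characteristic \(p\), so the first part shows that \(\phi\) is invertible on all \(\FF_p\)-linear categories. For \(m\geq1\), let \(\cA[m]\) be the topologising subcategory of the objects killed by \(m\). It has a d\'evissage to the product of the \(\cA[p]\) over the primes \(p\) dividing \(m\). By continuity, \(\phi\) is invertible on the union \(\cA_{\mathrm{tors}}\) of the \(\cA[m]\), which is a Serre subcategory.

It follows that \(\phi\) is invertible on \(\cA\) if and only if it is invertible on the \(\QQ\)-linear category \(\cA/\cA_{\mathrm{tors}}\). For \(\cA=\md\Gamma\), with \(\Gamma\) a maximal order in \(D\), this quotient is \(\md D\). So the hypothesis of the first part holds over \(\QQ\). Hence \(\phi\) is invertible on all \(\QQ\)-linear categories, and therefore on all abelian categories.
\end{proof}

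\begin{corollary}
A continuous functor \(F\colon\AbCat\to\Ab\) that takes equal values on isomorphic functors and sends short 2-exact sequences to short exact sequences is zero.
\end{corollary}
\begin{proof}
Regard \(F\) as a homology theory concentrated in degree zero. For a test algebra \(\Gamma\), let \(i\colon\md\Gamma\to\md\Gamma[t]\) be the functor that lets \(t\) act as zero. It is a d\'evissage followed by the inclusion of the Serre subcategory of modules killed by a power of \(t\), so \(F(i)\) is injective. The exact sequence \(0\to V[t]\xrightarrow{t}V[t]\to iV\to0\) and additivity give \(F(i)=0\). So \(F(\md\Gamma)=0\), and Theorem~\ref{T:Uniqueness} applies to \(0\to F\).
\end{proof}

\section{The universal property of \texorpdfstring{\(K\)}{K}-theory}\label{S:Universal}

\subsection{The \texorpdfstring{\(S_\bullet\)}{S}-construction}

For an exact category \(\cC\), let \(\core\cC\) be its groupoid of isomorphisms, regarded as a space pointed by \(0\). Recall from \cite[1.3, 1.9]{Waldhausen} that
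\[
K(\cC)\simeq\varinjlim_r\Sigma^{-r}\Sigma^\infty\bigl|\core S^{(r)}_\bullet\cC\bigr|.
\]
Here \(S^{(r)}_\bullet\) is the \(r\)-fold iterate of \(S_\bullet\), and the transition maps are induced by the inclusion \(\Sigma\core\cC\to|\core S_\bullet\cC|\) of the 1-skeleton. By the Yoneda Lemma, a functor \(E\colon\AbCat_k\to\Sp\) with \(E(0)=0\) satisfies
\begin{equation}\label{E:Yoneda}
\nat\bigl(\Sigma^\infty\core\Ex(\cB,-),E\bigr)\simeq E(\cB).
\end{equation}

\begin{proposition}\label{P:Enriched}
Let \(k\) be any commutative ring, \(\cB\) an object of \(\AbCat_k\) and \(E\) a localising invariant. Evaluation at the class of \(1_\cB\) is an equivalence
\[
\nat\bigl(K\Ex(\cB,-),E\bigr)\simeq E(\cB).
\]
\end{proposition}
\begin{proof}
Call a map of functors \(\AbCat_k\to\Sp\) an \emph{\(E\)-equivalence} when \(\nat(-,E)\) inverts it. These maps are stable under shifts and colimits. We first show that
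\begin{equation}\label{E:Skeleton}
\Sigma\Sigma^\infty\core\Ex(\cB,-)\longrightarrow\Sigma^\infty\bigl|\core S_\bullet\Ex(\cB,-)\bigr|
\end{equation}
is an \(E\)-equivalence for every \(\cB\).

By Lemma~\ref{L:Corep}, the functor \(\core S_n\Ex(\cB,-)\) is corepresented by \(\cB^{(n)}\). So the \(\cB^{(n)}\) form a cosimplicial object. The \(n\) iterated degeneracies \(S_1\to S_n\) send \(F\) to the chains \(0=\dots=0\subseteq F=\dots=F\), and they correspond to the \(n\) evaluations \(\cB^{(n)}\to\cB\). Put \(X^n=E(\cB^{(n)})\). By \eqref{E:Yoneda}, applying \(\nat(-,E)\) to \eqref{E:Skeleton} gives the projection \(\Tot X^\bullet\to\Tot_1X^\bullet\).

The fibre of \(\Tot_nX^\bullet\to\Tot_{n-1}X^\bullet\) has as its homotopy groups, up to a shift, the intersection of the kernels of the codegeneracies on \(\pi_*X^n\) \cite[X.6]{BK}. For \(n\geq2\), each evaluation factors through a codegeneracy \(\cB^{(n)}\to\cB^{(n-1)}\). The evaluations are jointly injective on \(\pi_*X^n\) by Lemma~\ref{L:Chains}. So these fibres vanish, and \eqref{E:Skeleton} is an \(E\)-equivalence.

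Lemma~\ref{L:Corep} is an equivalence of exact categories, so it can be iterated. In each multidegree, \(S^{(r)}_\bullet\Ex(\cB,-)\) thus has the form \(\Ex(\cB',-)\) for an abelian category \(\cB'\). The \(r\)-th transition map is therefore a shift of a colimit of maps of the form \eqref{E:Skeleton}, and it is an \(E\)-equivalence. Passing to the colimit over \(r\), we find that \(\Sigma^\infty\core\Ex(\cB,-)\to K\Ex(\cB,-)\) is an \(E\)-equivalence. Now apply \eqref{E:Yoneda}.
\end{proof}

If \(\Gamma\) is a division ring, then \(\Ex(\md\Gamma,\cA)\) is the abelian category \({}_\Gamma\cA\), and Proposition~\ref{P:Enriched} is already the statement we want. For a maximal order there is a discrepancy, which the next subsection removes.

\subsection{Torsion-free objects}

An object \(X\) of an abelian category is \emph{torsion-free} when \(m\cdot1_X\) is a monomorphism for every \(m\geq1\). Such objects are closed under subobjects and extensions, and exact functors preserve them.

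\begin{lemma}\label{L:Flat}
Let \(\Gamma\) be a maximal order in a finite-dimensional division algebra over \(\QQ\). Evaluation at \(\Gamma\) identifies \(\Ex(\md\Gamma,\cA)\) with the exact category of torsion-free objects of \({}_\Gamma\cA\).
\end{lemma}
\begin{proof}
The right exact functors \(\md\Gamma\to\cA\) are the functors \(-\otimes_\Gamma X\) with \(X\) in \({}_\Gamma\cA\). If such a functor is exact, then \(X\) is torsion-free, because \(\Gamma\) is.

Conversely, let \(X\) be torsion-free. A module \(V\) has a projective resolution \(0\to P_1\xrightarrow{u}P_0\to V\to0\). As \(u\) splits after tensoring with \(\QQ\), there are \(r\colon P_0\to P_1\) and \(m\geq1\) with \(ru=m\). The object \(P_1\otimes_\Gamma X\) is torsion-free, so \(u\otimes X\) is a monomorphism. Thus \(\mathrm{Tor}_1^\Gamma(V,X)=0\) for all \(V\). This shows that \(V\otimes_\Gamma X\) is exact in \(V\), and also that it is exact in \(X\) on torsion-free objects.
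\end{proof}

Let \(\mathcal A\) be the ordinary category of small abelian categories and exact functors, and let \(j\colon\mathcal A\to\AbCat\) be the canonical functor.

\begin{proposition}\label{P:Envelope}
There are a functor \(\cA\mapsto\widetilde\cA\) from \(\mathcal A\) to \(\AbCat\) and natural exact functors \(u\colon\cA\to\widetilde\cA\) such that \(u\) is an equivalence onto a topologising subcategory, and every object of \(\widetilde\cA\) is a quotient of a torsion-free object.
\end{proposition}
\begin{proof}
Enlarge \(\cA\) to a preadditive category \(\cE\) by adjoining an object \(t_X\) for each object \(X\). Put \(\cE(t_X,t_X)=\ZZ\) and \(\cE(t_X,Y)=\cA(X,Y)\) for \(Y\) in \(\cA\), and let all other new hom-groups be zero. Write \(\pi_X\colon t_X\to X\) for the morphism corresponding to \(1_X\). Let \(\widetilde\cA\) be the quotient of \(\Fr(\cE)\) by the Serre subcategory generated by
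\begin{itemize}
\item the homology objects of the images of the short exact sequences of \(\cA\);
\item the cokernels of the \(\pi_X\);
\item the kernels of multiplication by \(m\geq1\) on the \(t_X\).
\end{itemize}
The category \(\cE\) is strictly functorial in \(\cA\), so \(\widetilde\cA\) is functorial by the universal properties. The canonical functor \(u\) is exact. Every object of \(\widetilde\cA\) is a subquotient of a finite direct sum of generators, hence of a finite direct sum of the torsion-free objects \(t_X\). So it is a quotient of a torsion-free object.

Choose a faithful exact functor \(M\colon\cA\to\Ab\), by the embedding theorem for small abelian categories. Sending \(t_X\) to the free abelian group on the set \(M(X)\) extends \(M\) to an exact functor on \(\widetilde\cA\). Hence \(u\) is faithful.

We claim that every subobject of \(uY\) comes from a subobject of \(Y\). By \ref{Q2}, \ref{F1} and \ref{F2}, such a subobject is the image of \(\Ker w\) under \(g\), for morphisms
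\[
w\colon t\oplus Y_1\to t'\oplus Y_2\qquad\text{and}\qquad g\colon t\oplus Y_1\to Y
\]
given by matrices over \(\cE\). Here \(t\) and \(t'\) are finite direct sums of objects \(t_X\), and \(Y_1\), \(Y_2\) lie in \(\cA\). The component \(Y_1\to t'\) of \(w\) is zero. The component \(t\to t'\) consists of one integer matrix for each \(X\). Put these matrices in Smith normal form. Since the \(t_X\) are torsion-free, the kernel of \(t\to t'\) is a direct summand \(t_0=\bigoplus t_X^{r_X}\) of \(t\), included by integer matrices. Hence \(\Ker w\) is the kernel of the remaining component \(w_0\colon t_0\oplus Y_1\to Y_2\).

Put \(X_0=\bigoplus X^{r_X}\). Both \(w_0\) and the restriction of \(g\) factor through the epimorphism \(t_0\oplus Y_1\to X_0\oplus Y_1\) given by the \(\pi_X\), by way of morphisms \(\bar w\) and \(\bar g\) of \(\cA\). So \(\Ker w_0\) maps onto \(u(\Ker\bar w)\), and our subobject is \(u(\bar g(\Ker\bar w))\). This proves the claim.

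In particular, the graph of a morphism \(uY\to uY'\) comes from a subobject of \(Y\oplus Y'\). That subobject projects isomorphically onto \(Y\), because \(u\) is exact and faithful. So \(u\) is full. By the claim, its essential image is topologising.
\end{proof}

\subsection{The theorem}

\begin{theorem}[The universal property]\label{T:Universal}
Let \(k\) be \(\ZZ\) or a field, and let \(E\) be a localising invariant on \(\AbCat_k\), assumed continuous if \(k=\ZZ\). For every test algebra \(\Gamma\), evaluation at the class of the bimodule \(\Gamma\) is an equivalence
\[
\nat(K^\Gamma,E)\simeq E(\md\Gamma).
\]
In particular \(\nat(K,E)\simeq E(\md k)\), and \(\nat(K,K)\simeq K(k)\).
\end{theorem}
\begin{proof}
For division rings this is Proposition~\ref{P:Enriched}. So let \(k=\ZZ\) and let \(\Gamma\) be a maximal order. Let \(\Phi\) be the cofibre of \(K\Ex(\md\Gamma,-)\to K^\Gamma\). By Proposition~\ref{P:Enriched} it suffices to prove that \(\nat(\Phi,E)=0\).

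Suppose that every object of an abelian category \(\cB\) is a quotient of a torsion-free object \(X\). Then the same holds in \({}_\Gamma\cB\), by means of the objects \(\Gamma\otimes X\). Quillen's resolution theorem \cite[\S4, Theorem~3]{Quillen} says that a full subcategory closed under extensions and subobjects, of which every object is a quotient, has the same \(K\)-theory as the ambient category. With Lemma~\ref{L:Flat}, this gives \(\Phi(\cB)=0\). It applies to \(\widetilde\cA\) and to its quotient \(\widetilde\cA/\Img u\).

The functor \(j\) exhibits the \(\infty\)-category \(\AbCat\) as the localisation of \(\mathcal A\) at the equivalences. This is the dual of \cite[Proposition~1.3.4.7]{Lurie}, the path object of \(\cA\) being the abelian category of isomorphisms in \(\cA\). Hence restriction along \(j\) is fully faithful on functors to \(\Sp\).

For a functor \(F\colon\AbCat\to\Sp\) with \(F(0)=0\), define \(F^\sharp\colon\mathcal A\to\Sp\) by
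\[
F^\sharp(\cA)=\mathrm{fib}\bigl(F(\widetilde\cA)\to F(\widetilde\cA/\Img u)\bigr).
\]
The functors \(u\) induce a map \(Fj\to F^\sharp\), natural in \(F\). For \(F=E\) it is an equivalence: we have \(E^\sharp(\cA)\simeq E(\Img u)\) by localisation, and \(E(\cA)\simeq E(\Img u)\) by Proposition~\ref{P:Envelope} and Theorem~\ref{T:Devissage}. For \(F=\Phi\) we have just seen that \(\Phi^\sharp=0\). The composite
\[
\nat(\Phi,E)\to\nat(\Phi j,Ej)\to\nat(\Phi j,E^\sharp)
\]
is thus an equivalence, and by naturality it factors through \(\nat(\Phi^\sharp,E^\sharp)=0\). So \(\nat(\Phi,E)=0\).
\end{proof}

\begin{remark}
The theorem does not assume \(E\) to be connective. It does not use Section~\ref{S:Uniqueness} either, and over a field it does not use d\'evissage.
\end{remark}

\section{The classification}\label{S:Classification}

Let \(k\) be \(\ZZ\) or a field. Let \(\mathcal O_k\) be the spectral category whose objects are the test algebras, one from each isomorphism class, with mapping spectra
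\[
\mathcal O_k(\Gamma,\Gamma')=\nat(K^\Gamma,K^{\Gamma'}).
\]
By Example~\ref{Ex:K} and Theorem~\ref{T:Universal}, this spectrum is \(K^{\Gamma'}(\md\Gamma)\), the \(K\)-theory of the abelian category of finitely generated \((\Gamma',\Gamma)\)-bimodules over \(k\). In particular it is connective. A \emph{module} over \(\mathcal O_k\) is a contravariant spectral functor to \(\Sp\). Theorem~\ref{T:Universal} makes \(\Gamma\mapsto E(\md\Gamma)\) into such a module for every continuous localising invariant \(E\). We call it the \emph{coefficient module} of \(E\).

\begin{theorem}[The Classification Theorem]\label{T:Classification}
Let \(k\) be \(\ZZ\) or a field. Passing to the coefficient module is an equivalence from the \(\infty\)-category of connective continuous localising invariants on \(\AbCat_k\) to the \(\infty\)-category of connective \(\mathcal O_k\)-modules. Its inverse sends a module \(M\) to the invariant
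\[
\cA\longmapsto M\otimes_{\mathcal O_k}K({}_{(-)}\cA).
\]
\end{theorem}
\begin{proof}
The continuous localising invariants form a stable subcategory \(\mathcal H\) of the functor category, closed under small colimits. These colimits are computed pointwise. As usual in Morita theory \cite{SS}, the functor \(R\) that sends \(E\) to \(\Gamma\mapsto\nat(K^\Gamma,E)\) has a left adjoint \(L\). It is given by the displayed formula, and it sends the module represented by \(\Gamma\) to \(K^\Gamma\).

By Theorem~\ref{T:Universal}, \(R\) is evaluation at the categories \(\md\Gamma\), so it preserves colimits. The unit \(M\to RLM\) is an equivalence on representable modules, and hence on all modules.

Clearly \(R\) preserves connectivity. So does \(L\), because the \(K^\Gamma\) are connective and the connective modules over a connective spectral category are generated under colimits by the representable ones.

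Let \(E\) be a connective object of \(\mathcal H\). The counit \(LRE\to E\) is a morphism of connective continuous localising invariants. By the triangle identity, \(R\) inverts it, which means that it is an equivalence on every \(\md\Gamma\). By Theorem~\ref{T:Uniqueness} it is an equivalence.
\end{proof}

\begin{corollary}\label{C:AlgClosed}
Let \(k\) be an algebraically closed field. The connective continuous localising invariants on \(\AbCat_k\) form an \(\infty\)-category equivalent to that of connective \(K(k)\)-modules. For each such invariant \(E\) there is a natural equivalence
\[
K(\cA)\otimes_{K(k)}E(\md k)\simeq E(\cA).
\]
\end{corollary}
\begin{proof}
The only test algebra is \(k\). The tensor action of \(\md k\) on \(\cA\) makes \(K(\cA)\) a module over the ring spectrum \(K(k)\), naturally in \(\cA\) \cite{BarwickMult}. The resulting map of ring spectra \(K(k)\to\nat(K,K)\) is a section of the equivalence of Theorem~\ref{T:Universal}, so it is an equivalence. Now apply Theorem~\ref{T:Classification}.
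\end{proof}

\begin{remark}
Over an algebraically closed field, an exact functor that is invertible in \(K\)-theory is therefore invertible in every connective continuous localising invariant \(E\). For instance, Quillen's homotopy invariance theorem \cite[\S7]{Quillen} gives \(E(\Coh X)\simeq E(\Coh(X\times\mathbb A^1))\) for every separated scheme \(X\) of finite type. Likewise \(E(\cA)\) depends only on the bounded derived category of \(\cA\), regarded as a \(k\)-linear dg category, because the \(K(k)\)-module \(K(\cA)\) does. Neither property is visible in the definition of \(E\), which mentions only exact functors and Serre quotients.
\end{remark}

\begin{remark}\label{R:Limits}
Continuity cannot be dropped from Theorem~\ref{T:Classification}. The functor \(\cA\mapsto\prod_{\mathbb N}K(\cA)\) is a connective localising invariant, and a countable direct sum of copies of \(\md k\) shows that it is not continuous. So it does not arise from a module.

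Connectivity is used only to start the induction in Theorem~\ref{T:Uniqueness}, and after a shift any uniform lower bound serves as well. We do not classify the theories that are unbounded below. Neeman's abelian category with non-zero negative \(K\)-theory \cite{Neeman} suggests that they behave differently. Finally, for homology theories that do not come from spectra, we have proved additivity, d\'evissage and uniqueness, but no classification.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adelman} M.~Adelman, \emph{Abelian categories over additive ones}, J.~Pure Appl. Algebra \textbf{3} (1973), 103--117.

\bibitem{BarwickMult} C.~Barwick, \emph{Multiplicative structures on algebraic \(K\)-theory}, Doc. Math. \textbf{20} (2015), 859--878.

\bibitem{Barwick} C.~Barwick, \emph{On the algebraic \(K\)-theory of higher categories}, J.~Topol. \textbf{9} (2016), 245--347.

\bibitem{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic \(K\)-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

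\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol.~304, Springer, 1972.

\bibitem{CJMR} E.~Caviglia, Z.~Janelidze, L.~Mesiti, and \"U.~Reimaa, \emph{Exactness of the 2-categories of abelian and triangulated categories}, preprint \texttt{arXiv:2609.06278}, 2026.

\bibitem{CMV} E.~Caviglia, L.~Mesiti, and T.~Van~der Linden, \emph{A two-categorical Snake Lemma}, preprint \texttt{arXiv:2609.06428}, 2026.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Triangulated surfaces in triangulated categories}, J.~Eur. Math. Soc. \textbf{20} (2018), 1473--1524.

\bibitem{Efimov} A.~I. Efimov, \emph{Some remarks on Quillen's D\'evissage theorem}, preprint, 2025.

\bibitem{ES} S.~Eilenberg and N.~Steenrod, \emph{Foundations of algebraic topology}, Princeton University Press, 1952.

\bibitem{Freyd} P.~Freyd, \emph{Representations in abelian categories}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, pp.~95--120.

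\bibitem{Gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Grandis} M.~Grandis, \emph{Homological algebra: In strongly non-abelian settings}, World Scientific, 2013.

\bibitem{Iyama} O.~Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1011--1014.

\bibitem{Keller} B.~Keller, \emph{On the cyclic homology of exact categories}, J.~Pure Appl. Algebra \textbf{136} (1999), 1--56.

\bibitem{Krause} H.~Krause, \emph{Homological theory of representations}, Cambridge Stud. Adv. Math., vol.~195, Cambridge University Press, 2022.

\bibitem{KL} A.~Kuznetsov and V.~A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. IMRN (2015), no.~13, 4536--4625.

\bibitem{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Neeman} A.~Neeman, \emph{A counterexample to vanishing conjectures for negative \(K\)-theory}, Invent. Math. \textbf{225} (2021), 427--452.

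\bibitem{Prest} M.~Prest, \emph{Abelian categories and definable additive categories}, preprint \texttt{arXiv:1202.0426}, 2012.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic \(K\)-theory~I}, Algebraic \(K\)-theory~I, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~85--147.

\bibitem{Reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Rosenberg} A.~L. Rosenberg, \emph{Homological algebra of noncommutative `spaces'~I}, preprint, Max-Planck-Institut f\"ur Mathematik, 2008.

\bibitem{SS} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\bibitem{Tabuada} G.~Tabuada, \emph{Higher \(K\)-theory via universal invariants}, Duke Math. J. \textbf{145} (2008), 121--206.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic \(K\)-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math., vol.~1126, Springer, 1985, pp.~318--419.

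\end{thebibliography}

\end{document}
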